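\documentclass[10pt]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amssymb}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{defi}[subsection]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{GUE minors in domino tilings of arbitrary regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Take a uniformly random domino tiling of a finite region whose boundary
contains three consecutive sides of an Aztec rectangle of depth $m$ and
length $O(m)$. Nothing is assumed about the rest of the region. We show that
the particles on the $k$ lines closest to the middle side are within
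$O(k^{3/2}/\sqrt m)$, in total variation, of the rescaled and rounded
eigenvalues of GUE minors. This bound is optimal.

For a straight side with no condition at its ends we show that the GUE minor
process appears if and only if the first particle is asymptotically Gaussian,
and that this cannot be decided from the limit shape. The same criterion holds
for lozenge tilings.
\end{abstract}
\maketitle

\section{Introduction}
Where the disordered region of a large random tiling touches the boundary, the
tiles form an interlacing array of particles. Johansson and Nordenstam
\cite{JN} proved that in the Aztec diamond this array converges to the
eigenvalues of the minors of a GUE matrix. They predicted, as did Okounkov and
Reshetikhin \cite{OR}, that this limit is universal. In this article we prove
universality for domino tilings, with the optimal error term, and determine
when it fails.

For lozenge tilings, trapezoids with a fixed top row were treated in
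\cite{GP,No}. The strongest general result is that of Aggarwal and Gorin
\cite{AG}. It gives weak convergence of a fixed number of lines, without a
rate, next to three sides of a macroscopic trapezoid. The regions must be
simply connected and must converge, together with their boundary height
functions. The proof rests on the universality of bulk statistics for lozenges,
and the extension to dominoes is posed there as a problem. See also \cite{Hu}
for recent asymptotics of lozenge tilings of polygons. For dominoes, the results
we know of concern exactly solvable regions: rectangles with a fixed boundary
row \cite{BL} and Aztec diamonds with periodic weights \cite{RR,BB}.

\subsection{The GUE minor process}
Let $H$ be the infinite Hermitian matrix whose $k\times k$ corner $H_k$ has
density proportional to $\exp(-\tr H_k^2/2)$. This is $\sqrt2$ times the matrix
in \cite{JN}. Let $\mu^k=(\mu^k_1<\dots<\mu^k_k)$ be the eigenvalues of $H_k$.
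For $x\in\R^k$ put
\[
\Delta(x)=\prod_{i<l}(x_l-x_i),\qquad V(x)=\Delta(x)\Big/\prod_{j<k}j!.
\]
The density of $\mu^k$ is proportional to $\Delta(x)^2e^{-|x|^2/2}$. By
\cite{Ba}, given $\mu^k$ the rows $\mu^1,\dots,\mu^{k-1}$ are uniform on the
polytope $\mu^{j+1}_i\le\mu^j_i\le\mu^{j+1}_{i+1}$, which has volume $V(\mu^k)$.

\subsection{Domino tilings}
Turn the square grid by $45$ degrees and label its cells $(r,v)$, with
\emph{row} $r\in\Z$ and \emph{position} $v\in\Z+r/2$. The neighbours of $(r,v)$
are the four cells $(r\pm1,v\pm\frac12)$. A \emph{region} is any finite set of
cells that can be tiled by dominoes, and its tilings have the uniform measure.
There is a \emph{particle} at $v$ on \emph{line} $j$ if the cell $(2j,v)$ is
matched to a cell in row $2j+1$.

\begin{defi}
Let $a<b$ be integers. The interval $I=[a,b]$ is a \emph{side} of the region
$D$, of \emph{length} $n=b-a$ and \emph{depth} $m$, if $D$ contains all cells
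with $1\le r\le 2m$, $v\in I$, and no cell with $r=0$, $v\in I$. The side is
\emph{closed} if $D$ contains none of the cells
\begin{equation}\label{eq:lateral}
(2j-1,a-\tfrac12),\quad(2j-1,b+\tfrac12),\qquad 1\le j\le m.
\end{equation}
\end{defi}

Line $j$ has at most $j$ particles in $I$, see lemma~\ref{lem:count}. Let
$F_j(I)$ be the event that it has exactly $j$, and call them
$x^j=(x^j_1<\dots<x^j_j)$. For a closed side this always happens. We write
$[t]$ for the integer nearest to $t$.

\begin{thm}\label{thm:main}
Let $D$ be any region with a closed side of depth $m\ge2$ and length
$n\le Am$. Let $c$ and $\sigma^2$ be the mean and variance of $x^1_1$, and let
$d_k$ be the total variation distance between the laws of
\[
(x^j_i)_{1\le i\le j\le k}\qquad\text{and}\qquad
([c+\sigma\mu^j_i])_{1\le i\le j\le k}.
\]
Then $(m-1)/6\le\sigma^2\le Cm$ and
\[
d_k\le C\,k^{3/2}/\sqrt m,\qquad 1\le k\le m,
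\]
where $C$ depends only on $A$.
\end{thm}

The proof is in section~\ref{sec:closed}. The region may have any size and any
number of holes, and no limit shape is needed. The Aztec diamond of size $N$ is
the region $1\le r\le 2N+1$, $0\le v\le N$, for which $m=n=N$, $c=N/2$ and
$\sigma^2=N/4$. In that case the theorem strengthens the weak convergence in
\cite{JN} to convergence in total variation of $o(N^{1/3})$ lines at once.

\subsection{A criterion}
Next we drop all conditions on the ends of the side and on its proportions.

\begin{thm}\label{thm:criterion}
Let $D_N$ have a side $I_N=[a_N,b_N]$ of depth $m_N\to\infty$. Let $c_N$ and
$\sigma_N\to\infty$ be such that $(c_N-a_N)/\sigma_N$ and $(b_N-c_N)/\sigma_N$
tend to infinity. The following are equivalent.
\begin{enumerate}
\item[(i)] For every $k$, $\Prob[F_k(I_N)]\to1$ and
$((x^j_i-c_N)/\sigma_N)_{i\le j\le k}$ converges in law to
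$(\mu^j_i)_{i\le j\le k}$.
\item[(ii)] $\Prob[F_1(I_N)]\to1$ and $(x^1_1-c_N)/\sigma_N$ converges in law
to a standard Gaussian.
\item[(iii)] There are integers $l_N\le m_N$ with $l_N\to\infty$, and sides
$J_N\subset I_N$ of length $o(l_N\sigma_N)$, such that
$\Prob[F_{l_N}(J_N)]\to1$ and, given this event, $x^1_1$ has mean
$c_N+o(\sigma_N)$ and variance $(1+o(1))\sigma_N^2$.
\end{enumerate}
\end{thm}

\begin{thm}\label{thm:long}
For closed sides of depth $m\to\infty$ and length $o(m^{3/2})$, the array
$(x^j_i-c)/\sigma$ converges to $(\mu^j_i)$ in finite dimensional
distributions. Here $c$ and $\sigma^2$ are the mean and variance of $x^1_1$.
\end{thm}

Both are proved in section~\ref{sec:general}, and section~\ref{sec:lozenge}
gives a version for lozenges. For a side of length $N$ and fluctuations of
order $\sqrt N$, condition (iii) asks only that the ends be closed to a depth
much larger than $\sqrt N$.

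\subsection{Sharpness}
Let $Z$ be a standard Gaussian and $E$ an independent exponential variable of
mean one. In section~\ref{sec:examples} we prove the following.

\begin{thm}\label{thm:sharp}
Fix $\alpha>0$.
\begin{enumerate}
\item There are $\beta>0$ and regions with a closed side of arbitrarily large
depth $m$ and length at most $2m$ for which
$d_k\ge\beta\min(1,k^{3/2}/\sqrt m)$ for all $k\le m$.
\item There are regions with a closed side of depth $m$ and length
$\sim\alpha m^{3/2}$ for which $(x^1_1-c)/\sqrt m$ converges in law to
$Z/2+\alpha(E-1)$.
\item Let $D_N$ be the rectangle $1\le r\le2N+3$, $0\le v\le N$, with the
single cell $(2\lfloor\alpha\sqrt N\rfloor,N)$ removed. Then
$(x^1_1-N/2)/\sqrt N$ converges in law to $Z/2+E/(2\alpha)$.
\end{enumerate}
\end{thm}

In (3) the boundary height function is within $O(1)$ of that of the Aztec
diamond. By the variational principle \cite{CKP} the disordered region is the
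same disc, touching the side at $N/2$. So the prediction needs a hypothesis
beyond the limit shape. It was observed in \cite{AG} that a microscopic defect
can destroy the interlacing array. Here the array survives, and the defect is
at distance of order $N$ from the point of tangency. We do not decide whether
(ii) holds for a given polygon with reflex corners at the ends of the side.

The main difficulty, as in \cite{AG}, is that line $m$ is random and its law
depends on the whole region. The new ingredient is
proposition~\ref{prop:conc}. It shows, using only planarity, that the centre of
mass of line $m$ fluctuates by $O(n/m)$. For $n=O(m)$ this is $O(1)$, where the
corresponding bound in \cite{AG} is $o(\sqrt m)$.

\section{Interlacing particles}\label{sec:particles}
Fix a side $I=[a,b]$ of depth $m$. Let $X^j$ be the set of particles in $I$ on
line $j$. Let $Y^j$ be the set of $v\in I$ such that $(2j+1,v)$ is matched to
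row $2j$. Thus $X^0=Y^0=\emptyset$.

\begin{lemma}\label{lem:count}
For $0\le j<m$ the points of $X^{j+1}$ and $Y^j$ alternate, and
\begin{equation}\label{eq:count}
|X^{j+1}|\le|Y^j|+1\le|X^j|+1.
\end{equation}
The event $F_m(I)$ occurs if and only if no domino joins a cell with position
in $I$ to one of the cells \eqref{eq:lateral}.
\end{lemma}
\begin{proof}
The cells of rows $2j+1$ and $2j+2$ with position in $I$ form a zigzag path
with both ends in row $2j+2$. The cells between two consecutive points of
$X^{j+1}\cup Y^j$ are matched to each other, so they are even in number. This
gives the alternation and the first inequality. If that is an equality, the two
end pieces of the path have even length, so no domino joins an end of the path
to $(2j+1,a-\frac12)$ or $(2j+1,b+\frac12)$. The converse follows by counting
the cells in the two rows. Each point of $Y^j$ is matched to a point of $X^j$.
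This gives the second inequality, with equality exactly when no point of $X^j$
is matched outside $I$. Finally, $F_m(I)$ means equality throughout.
\end{proof}

From here to the end of section~\ref{sec:closed} we assume that $m\ge2$ and
$\Prob[F_m(I)]>0$, and we condition on $F_m(I)$.

\subsection{The law given the top line}
Let $\mathcal R(x)$ consist of the cells with $1\le r\le2m$ and $v\in I$, except
the cells $(2m,x_i)$. Given $x^m=x$, the tiling restricts to a uniform tiling of
$\mathcal R(x)$. Such tilings correspond to pairs of arrays with
$y^j_i=x^j_i\pm\frac12$ and $x^{j+1}_i<y^j_i<x^{j+1}_{i+1}$. The number of
choices for $y^j$ is $2^j\tau(x^j,x^{j+1})$, where
\[
\tau(u,x)=\prod_i\chi_{[x_i,x_{i+1}]}(u_i)
\]
and $\chi_{[p,q]}$ is $1$ on $(p,q)$, $\frac12$ at $p$ and $q$, and $0$
elsewhere. For $f$ on $\Z$ let $Sf$ be any solution of
$Sf(t+1)-Sf(t)=(f(t)+f(t+1))/2$. Summing row by row gives
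\begin{equation}\label{eq:step}
\sum_{u_1<\dots<u_j}\tau(u,x)\det[f_1(u_i),\dots,f_j(u_i)]
=\det[1,Sf_1(x_i),\dots,Sf_j(x_i)],
\end{equation}
since terms with two equal $u_i$ vanish. With $f_l=t^{l-1}$ this says
$\sum_u\tau(u,x)V(u)=V(x)$. We recover the known number $2^{m(m-1)/2}V(x)$ of
tilings of $\mathcal R(x)$, see \cite{EKLP,BK}, and
\begin{equation}\label{eq:gibbs}
\Prob[x^1,\dots,x^{k-1}\mid x^k,\dots,x^m]=2^{-\#\text{ties}}/V(x^k).
\end{equation}
Here the rows are strictly increasing, $x^{j+1}_i\le x^j_i\le x^{j+1}_{i+1}$,
and a \emph{tie} is an equality in one of these inequalities with $j<k$.

Fix $x^m=x$. Let $\bar x$ be the mean of the $x_i$ and
$p_r=\sum_i(x_i-\bar x)^r$, and set
\begin{gather*}
s^2=\frac{p_2}{m(m+1)}+\frac{m-1}6,\qquad \hat y=\frac{y-\bar x}{s},\qquad
\kappa(\zeta)=\frac\zeta2\coth\frac\zeta2=1+\frac{\zeta^2}{12}+O(\zeta^4),\\
\Theta(u)=\sum_{l\ge0}\eta_lu^l=\exp\sum_{r\ge2}\frac{p_ru^r}r,\qquad
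\Phi_M(\zeta)=\sum_{l\ge0}\frac{M!}{(M+l)!}\,\eta_l\zeta^l.
\end{gather*}
The $\eta_l$ are the complete symmetric polynomials in the $x_i-\bar x$. Write
$[x_1,\dots,x_m]f$ for the divided difference of $f$, so that
$[x_1,\dots,x_m](t-\bar x)^p=\eta_{p-m+1}$, which is zero for $p<m-1$. Let $h_l$
be the orthonormal polynomials, with positive leading coefficients, for the
standard Gaussian density $\gamma$.

Fix $k\le m$. For $0\le j<k$ and $M=m-k+j$, define a finitely supported
function $G_j$ on $\Z$ by
\begin{equation}\label{eq:G}
\sum_yG_j(y)f(y)=\frac{s^jM!}{\sqrt{j!}}\,
[x_1,\dots,x_m]\big((t-\bar x)^{k-1-j}S^{m-k}f(t)\big).
\end{equation}
The constants of summation in $S^{m-k}$ do not affect the right hand side. We
may take $Se^{\zeta t}=\kappa(\zeta)e^{\zeta t}/\zeta$, and so
\begin{equation}\label{eq:laplace}
\widehat G_j(z):=\sum_yG_j(y)e^{z\hat y}=\frac{z^je^{z^2/2}}{\sqrt{j!}}\psi_j(z),
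\qquad\psi_j(z)=e^{-z^2/2}\kappa(z/s)^{m-k}\Phi_M(z/s).
\end{equation}
Write $\psi_j(z)=\sum_d\psi_{j,d}z^d$. Since
$e^{zt-z^2/2}=\sum_lh_l(t)z^l/\sqrt{l!}$,
\begin{equation}\label{eq:U}
U_{jl}:=\sum_yG_j(y)h_l(\hat y)=\psi_{j,l-j}\sqrt{l!/j!}.
\end{equation}
In particular $U_{jj}=1$ and $U_{jl}=0$ for $l<j$. The next formula is a domino
version of known formulas for Gelfand--Tsetlin patterns \cite{BO,GP}.

\begin{prop}\label{prop:line}
For integers $y_1<\dots<y_k$,
\[
P_k(y):=\Prob[x^k=y\mid x^m=x]=\det[h_l(\hat y_i)]\det[G_j(y_i)],
\qquad 0\le j,l<k.
\]
\end{prop}
\begin{proof}
Iterating \eqref{eq:step} from line $k$ to line $m$ produces the determinant of
the functions $1,t,\dots,t^{m-k-1}$, $S^{m-k}f_1,\dots,S^{m-k}f_k$ at the
points $x_i$, up to a constant. Replace the evaluations at the $x_i$ by the
functionals $f\mapsto[x_1,\dots,x_m]((t-\bar x)^rf)$, $0\le r<m$, which have the
same span. Those with $r<k$ annihilate the first $m-k$ functions. So the
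determinant is a constant times $\det[\sum_yG_j(y)f_l(y)]$. Taking
$f_l=\delta_{y_l}$ shows that $P_k(y)$ is proportional to
$V(y)\det[G_j(y_i)]$. By the Cauchy--Binet formula the stated expression has
total mass $\det[U_{jl}]=1$.
\end{proof}

For $k=1$ we get
\begin{equation}\label{eq:first}
\E[e^{\zeta(x^1_1-\bar x)}\mid x^m=x]=\kappa(\zeta)^{m-1}\Phi_{m-1}(\zeta).
\end{equation}
Hence $\bar x$ and $s^2$ are the conditional mean and variance of $x^1_1$.

\section{Concentration of the top line}\label{sec:conc}
Let $\Gamma$ be the adjacency graph of $D$ after deleting the cells with
$1\le r\le2m-1$, $v\in I$, and any remaining edges from $(2m,a)$ and $(2m,b)$ to
row $2m-1$. Let $w(x)$ be the number of matchings of $\Gamma$ whose uncovered
vertices are exactly the cells $(2m,v)$, $v\in I\setminus x$. By
lemma~\ref{lem:count},
\begin{equation}\label{eq:top}
\Prob[x^m=x]\ \text{ is proportional to }\ \Delta(x)w(x).
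\end{equation}
For increasing $m$-tuples $x$, $y$ in $I\cap\Z$ define two more by
\[
x'_i=\min(x_i,y_{i+1}),\quad y'_{i+1}=\max(x_i,y_{i+1})\quad(1\le i<m),
\qquad x'_m=x_m,\quad y'_1=y_1.
\]
The first inequality below is of a type known for totally nonnegative matrices
and planar dimers \cite{Sk,La}, and is proved by the usual path switching. What
we exploit is the exponential gain in the second.

\begin{lemma}\label{lem:switch}
We have $w(x')w(y')\ge w(x)w(y)$ and
\[
\Delta(x')\Delta(y')\ge\Delta(x)\Delta(y)
\exp\Big(\frac4n\sum_{i<m}(x_i-y_{i+1})_+\Big).
\]
\end{lemma}
\begin{proof}
Superimpose matchings counted by $w(x)$ and $w(y)$. We get double edges, cycles
and disjoint paths, and the ends of the paths are the cells $(2m,v)$ with $v$
in the symmetric difference of $x$ and $y$. These cells have the same colour.
So each path has even length and joins $x\setminus y$ to $y\setminus x$. An
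extra vertex placed in the deleted rectangle can be joined to all these cells,
in their order and without crossings. By the Jordan curve theorem, the pairing
of the ends is therefore non-crossing.

Let $N_x(t)=\#\{i:x_i\le t\}$ and $d=N_y-N_x$. The ends lying between the two
ends of a path are paired with each other. Hence at both ends of a path $d$
jumps between the same two values $l$ and $l+1$. Exchange the two matchings
along all paths with $l\ge1$. The new counting functions are
\[
N_x+(d-1)_+=\max(N_x,N_y-1)=N_{x'},\qquad N_y-(d-1)_+=N_{y'}.
\]
The set of ends of the exchanged paths depends only on $x$ and $y$, so the
operation can be undone. This proves the first inequality.

Put $u_i=x_i$ and $v_i=y_{i+1}$ for $i<m$. Passing to $u\wedge v$ and $u\vee v$
changes the factor $(u_l-u_i)(v_l-v_i)$ only when $u_i-v_i$ and $u_l-v_l$ have
opposite signs, and then increases it by $|u_i-v_i||u_l-v_l|$. The remaining
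factors of $\Delta(x)\Delta(y)$ are $(x_m-u_i)(v_i-y_1)$. If $u_i>v_i$, this
factor is multiplied by $g(u_i)/g(v_i)$, where $g(t)=(t-y_1)/(x_m-t)$. On
$(y_1,x_m)$ we have $(\log g)'\ge4/(x_m-y_1)\ge4/n$.
\end{proof}

\begin{prop}\label{prop:conc}
Let $f$ be $1$-Lipschitz on $I$ and $\Lambda=\sum_if(x^m_i)$. Then
\[
\E\, e^{\pm(\Lambda-\E\Lambda)/n}\le e,\qquad\Var\Lambda\le4n^2.
\]
\end{prop}
\begin{proof}
Let $\Prob_\theta$ be the law of $x^m$ tilted by $e^{\theta\Lambda}$. If
$|\theta|+|\theta'|\le4/n$, then \eqref{eq:top} and lemma~\ref{lem:switch} give
\begin{equation}\label{eq:holley}
\Prob_\theta(x)\Prob_{\theta'}(y)\le\Prob_\theta(x')\Prob_{\theta'}(y').
\end{equation}
The increasing $(m+1)$-tuples of integers in $[a-1,b+1]$ form a distributive
lattice. In it, the meet and join of $(a-1,x)$ and $(y,b+1)$ are $(a-1,x')$ and
$(y',b+1)$. Let $\nu$ be the law of $(a-1,x)$ under $\Prob_\theta$ and $\nu'$
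that of $(y,b+1)$ under $\Prob_{\theta'}$.

The four functions theorem \cite{AD} says that nonnegative functions on a finite
distributive lattice with $f_1(u)f_2(v)\le f_3(u\vee v)f_4(u\wedge v)$ satisfy
$\sum f_1\sum f_2\le\sum f_3\sum f_4$. For increasing $G\ge0$,
\eqref{eq:holley} lets us apply it to $G\nu$, $\nu'$, $G\nu'$, $\nu$, which
gives $\nu(G)\le\nu'(G)$. Take $G(u)=\sum_ig(u_i)$, with $g\ge0$ nondecreasing
on $I$ and extended by its end values. We obtain
\[
\E_\theta\sum_ig(x_i)-\E_{\theta'}\sum_ig(x_i)\le g(b)-g(a),
\]
and the same with $\theta$ and $\theta'$ exchanged. Now $f$ is a difference of
two such functions whose increments over $I$ add up to at most $n$. Thus
$|\E_\theta\Lambda-\E\Lambda|\le n$ for $|\theta|\le4/n$. But
$\E_\theta\Lambda-\E\Lambda$ is the derivative of
$\log\E e^{\theta(\Lambda-\E\Lambda)}$, so integration gives the first claim.
The second follows from $\cosh t\ge1+t^2/2$.
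\end{proof}

\begin{cor}\label{cor:conc}
If $c$ and $\sigma^2$ are the mean and variance of $x^1_1$, then
$\sigma^2\ge(m-1)/6$ and
\[
\E|\bar x-c|\le2n/m,\qquad\E|s^2-\sigma^2|\le12n^2/m^2.
\]
\end{cor}
\begin{proof}
We have $c=\E\bar x$ and $\sigma^2=\E s^2+\Var\bar x$. The choices $f(t)=t$ and
$f(t)=(t-c)^2/2n$ give $\Var\bar x\le4n^2/m^2$ and
$\Var\sum(x^m_i-c)^2\le16n^4$. As $p_2=\sum(x^m_i-c)^2-m(\bar x-c)^2$, it
follows that $\E|p_2-\E p_2|\le8n^2$.
\end{proof}

\section{Closed sides}\label{sec:closed}
In this section $n\le Am$ and constants depend only on $A$. Put
\[
\eps=k^{3/2}/\sqrt m,\qquad\rho=m^{1/6}.
\]
We may assume that $\eps\le\eps_0$ for a small constant $\eps_0$. Then $m$ is
large and $k\le\eps_0^{2/3}\rho^2$. Both $s^2$ and $\sigma^2$ lie between
$(m-1)/6$ and $Cm$.

Fix $x^m=x$. The functions $\varphi_l(v)=h_l(\hat v)\sqrt{\gamma(\hat v)/s}$ are
orthonormal in $L^2(\R)$. On increasing $k$-tuples let
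$\Omega(v)=\det[\varphi_l(v_i)]_{0\le l<k}$, so that $\Omega^2$ is the density of
$\bar x+s\mu^k$. For $\max(0,k-3)\le j<k$ let $\Omega_j$ be the same determinant
with $\varphi_j$ replaced by $\varphi_{j+3}$. The functions $\Omega$, $\Omega_j$
are orthonormal. Put
\[
W=\sum_jU_{j,j+3}\,\Omega_j.
\]
Write $f^\flat(v)=f([v])$, rounding each coordinate. Then
\begin{equation}\label{eq:flat1}
\|\varphi_l^\flat-\varphi_l\|_2\le\|\varphi_l'\|_2\le C\sqrt{(l+1)/m}.
\end{equation}
By Hadamard's inequality for the Gram matrix, the $L^2$ norm of
$\det[f_l(v_i)]$ on increasing tuples is at most $\prod\|f_l\|_2$. Changing one
function at a time gives
\begin{equation}\label{eq:flat}
\|\Omega^\flat-\Omega\|_2+\|\Omega_j^\flat-\Omega_j\|_2\le C\eps.
\end{equation}
Let $B=\{y\in\Z:|\hat y|\le\rho/20\}$ and let $B_k$ be the set of increasing
$k$-tuples in $B$. A $\frac14$-net on the unit sphere gives the standard bound
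$\Prob[\|H_k\|>t]\le2\cdot9^{2k}e^{-t^2/8}$. For small $\eps_0$ this yields
\begin{equation}\label{eq:tail}
\Prob\big[\,[\bar x+s\mu^k_i]\notin B\text{ for some }i\,\big]
\le Ce^{-\rho^2/C}\le C\eps^2.
\end{equation}

The next two lemmas are proved in section~\ref{sec:lemmas}.

\begin{lemma}\label{lem:line}
We have $|U_{j,j+3}|\le C\eps$ and
\[
\sum_{y\in B_k}|P_k(y)-\Omega(y)^2-\Omega(y)W(y)|\le C\eps^{4/3}.
\]
\end{lemma}

\begin{lemma}\label{lem:gue}
Let $T_i(\lambda)=\sum_{l\ne i}(\lambda_i-\lambda_l)^{-1}$. Then
$\E\sum_iT_i(\mu^k)^2=k(k-1)/2$. Moreover, for $0<\delta\le1$ the following
holds outside an event of probability $Ck^3\delta^2$. No row $\mu^j$, $j\le k$,
has two entries within $2\delta$ of each other, and no $\mu^j_i$, $1<j<k$, is
within $\delta$ of both an entry of $\mu^{j-1}$ and an entry of $\mu^{j+1}$.
\end{lemma}

\begin{proof}[Proof of theorem \ref{thm:main}]
Let $P$ be the law of the first $k$ lines given $x^m=x$, and $Q$ the law of
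$([\bar x+s\mu^j_i])_{j\le k}$. Call a weakly interlacing integer array $y$
\emph{good} if its rows are strictly increasing, no integer occurs in three
consecutive rows, and $y^k\in B_k$. By \eqref{eq:tail} and lemma~\ref{lem:gue}
with $\delta=1/s$, the other arrays have $Q$-measure at most $C\eps^2$.

In a good array the ties involve disjoint pairs of entries. So the interlacing
real arrays that round to $y$ form a set $K_y$ of volume exactly
$2^{-\#\text{ties}}$. By \eqref{eq:gibbs} and the uniformity of the GUE minors
given $\mu^k$,
\[
P(y)=\int_{K_y}\frac{P_k([v^k])}{V([v^k])}\,dv,\qquad
Q(y)=\int_{K_y}\frac{\Omega(v^k)^2}{V(v^k)}\,dv.
\]
Sum $(Q(y)-P(y))_+$ over $y$ and integrate out the lower rows. This bounds the
distance between $P$ and $Q$ by
\[
C\eps^2+\int\Big(\Omega^2-P_k^\flat\frac{V}{V^\flat}\Big)_+
\le C\eps^2+\int|\Omega^2-P_k^\flat|+\int\Omega^2\Big(1-\frac V{V^\flat}\Big)_+,
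\]
where the integrals are over $v\in\R^k$ with $[v]\in B_k$. The first integral
on the right is $O(\eps)$ by \eqref{eq:flat} and lemma~\ref{lem:line}. Since
$\log V$ is concave on increasing tuples,
\[
1-\frac{V(v)}{V([v])}\le\log\frac{V([v])}{V(v)}\le\frac1{2s}\sum_i|T_i(\hat v)|.
\]
So the second is at most $k^{3/2}/s\le C\eps$, by lemma~\ref{lem:gue} and the
Cauchy--Schwarz inequality.

It remains to replace $(\bar x,s)$ by $(c,\sigma)$. The relative entropy of the
Gaussian matrix $\bar x+sH_k$ with respect to $c+\sigma H_k$ is
\[
\frac{k(\bar x-c)^2}{2\sigma^2}
+\frac{k^2}2\Big(\frac{s^2}{\sigma^2}-1-\log\frac{s^2}{\sigma^2}\Big).
\]
By Pinsker's inequality their distance, and hence that of the rounded arrays,
is at most $C\sqrt{k/m}\,|\bar x-c|+C(k/m)|s^2-\sigma^2|$. By
corollary~\ref{cor:conc} this has mean $O(\eps)$. Averaging over $x^m$ completes
the proof.
\end{proof}

\section{General sides}\label{sec:general}
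\begin{prop}\label{prop:clt}
Take sides $I$ of depth $m\to\infty$ and length $n$, and condition on $F_m(I)$.
Let $c$ and $\sigma^2$ be the conditional mean and variance of $x^1_1$. If
$n=o(m\sigma)$, then $(x^j_i-c)/\sigma$ converges to $(\mu^j_i)$ in finite
dimensional distributions.
\end{prop}
\begin{proof}
By corollary~\ref{cor:conc}, $(\bar x-c)/\sigma\to0$ and $s/\sigma\to1$ in
probability. It is therefore enough to treat $\hat x^j_i$ for deterministic top
lines with $n=o(ms)$. Note that $m=O(s^2)$, so $s\to\infty$ and $p_2/(ms)^2$ is
bounded.

Fix $k$. For $r\ge3$ we have $|p_r|\le n^{r-2}p_2=o((ms)^r)$. Also
$M!/(M+l)!\sim m^{-l}$ and $m/s^4\to0$. Thus each Taylor coefficient of
$\kappa(z/s)^{m-k}\Phi_M(z/s)$ differs by $o(1)$ from that of
\[
\exp\Big(\frac{z^2}{2s^2}\Big(\frac m6+\frac{p_2}{m^2}\Big)\Big)
=\exp\big((1+o(1))z^2/2\big).
\]
By \eqref{eq:U}, $U_{jl}\to\delta_{jl}$. For $l_0<\dots<l_{k-1}$,
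proposition~\ref{prop:line} and Cauchy--Binet give
\[
\E\,\frac{\det[h_{l_p}(\hat x^k_i)]}{\det[h_p(\hat x^k_i)]}
=\det[U_{j,l_p}]\longrightarrow\det[\delta_{j,l_p}],
\]
and the limit is the corresponding expectation for $\mu^k$. These ratios span
the symmetric polynomials, and the symmetrised law of $\mu^k$ is determined by
its moments. So $\hat x^k$ converges in law to $\mu^k$. Since $s\to\infty$, the
measures \eqref{eq:gibbs} are Riemann sums for the uniform measure on the
interlacing polytope, and the lower lines converge jointly with line $k$.
\end{proof}

As $\sigma^2\ge(m-1)/6$, this proves theorem~\ref{thm:long}.

\begin{proof}[Proof of theorem \ref{thm:criterion}]
Proposition~\ref{prop:clt} and \eqref{eq:count} show that (iii) implies (i),
which contains (ii). Assume (ii), and drop the index $N$ from $c$, $\sigma$ and
$I$.

\emph{Tightness.} Let $J(K)=[\lceil c-K\sigma\rceil,\lfloor c+K\sigma\rfloor]$.
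We show by induction on $j$ that
\[
\lim_{K\to\infty}\liminf_{N\to\infty}\Prob[F_j(J(K))]=1.
\]
The idea of resampling an outermost particle is used for the same purpose in
\cite{Go}. The case $j=1$ follows from (ii). On $F_j(J(K))$ let $x=\max X^j$
and let $y=\max Y^j$ be its partner. For $R>K$ let $\mathcal E$ be the event
that $F_j(J(K))$ holds and $X^{j+1}$ has no point in $(y,c+R\sigma]$.

On $\mathcal E$, lemma~\ref{lem:count} shows that the cells to the right of $x$
in rows $2j-1,2j$ are matched consecutively along their zigzag path, at least
up to $c+R\sigma$. The same is true to the right of $y$ in rows $2j+1,2j+2$.
For any integer $1\le t\le(R-K)\sigma-1$ we can thus move the domino
$\{(2j,x),(2j+1,y)\}$ a distance $t$ to the right and rematch the cells it has
passed along the two paths. The old tiling is determined by the new one and
$x$, so each tiling arises at most $2K\sigma+1$ times. Hence
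\[
\Prob[\mathcal E]\le\frac{2K\sigma+1}{(R-K)\sigma-2}.
\]
The same bound holds on the left. Outside these two events, $F_j(J(K))$ implies
$F_{j+1}(J(R))$, by alternation. Now let $N$, $R$ and $K$ tend to infinity, in
that order.

\emph{No outliers.} Fix $m\ge2$ and condition on $F_m(I)$, whose probability
tends to one. Put $\xi_i=(x^m_i-c)/\sigma$ and $\Xi=\sum\omega_i\xi_i$, where
$\omega$ is independent and uniform on the simplex $\omega_i\ge0$,
$\sum\omega_i=1$. The moments of $\omega$ show that $\Phi_{m-1}$ is the Laplace
transform of $\sum\omega_i(x_i-\bar x)$. Since $\kappa(it/\sigma)\to1$,
\eqref{eq:first} and (ii) imply that $\Xi$ converges in law to a standard
Gaussian.

We have $\xi_m-\Xi=(1-\omega_m)\Xi'$, where $\Xi'>0$, the pair $(\xi,\Xi')$ is
independent of $\omega_m$, and $\Prob[1-\omega_m\le u]=\min(1,u)^{m-1}$. If
$\xi_m\ge R>K>0$, it follows that
\[
\Prob[\Xi\ge K\mid\xi,\Xi']\ge
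\Big(\frac{R-K}{R+K}\Big)^{m-1}\Prob[\Xi\ge-K\mid\xi,\Xi'].
\]
Consequently
\[
\Prob[\xi_m\ge R]\le\Prob[\Xi<-K]+\Big(\frac{R+K}{R-K}\Big)^{m-1}\Prob[\Xi\ge K].
\]
Taking $R=\delta m$ with $\delta>0$ gives
\[
\limsup_{m\to\infty}\limsup_{N\to\infty}\Prob[\xi_m\ge\delta m]
\le(1+e^{2K/\delta})e^{-K^2/2}.
\]
As $K$ is arbitrary, the left hand side is zero. The same holds for $-\xi_1$.

\emph{Conclusion.} A diagonal argument gives $l_N\to\infty$, as slowly as we
like, and $J_N\subset I$ of length $o(l_N\sigma)$ with
$\Prob[F_{l_N}(J_N)]\to1$. Let $c'$ and $\sigma'^2$ be the mean and variance of
$x^1_1$ given this event. By (ii) and Fatou's lemma,
$\liminf\sigma'/\sigma\ge1$. So proposition~\ref{prop:clt} applies, and
$(x^1_1-c')/\sigma'$ is also asymptotically standard Gaussian. By convergence
of types, $c'=c+o(\sigma)$ and $\sigma'\sim\sigma$, which is (iii).
\end{proof}

\section{Three Aztec rectangles}\label{sec:examples}
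The region $\mathcal R(x)$ has a closed side of depth $m-1$. Everything proved
above given $x^m=x$ applies to it, with $c=\bar x$ and $\sigma=s$.

\begin{proof}[Proof of theorem \ref{thm:sharp}]
(1) Let $m=4l$ and $x=\{0,\dots,3l-1\}\cup\{5l,\dots,6l-1\}$. Then
$2\bar x=5l-1$ and $p_3\sim18l^4$. Since $\kappa$ is even and $\eta_1=0$,
\[
U_{k-1,k+2}=\frac{p_3\sqrt{k(k+1)(k+2)}}{3m(m+1)(m+2)s^3}\ge\eps/C.
\]
Suppose first that $\eps\le\eps_0$. Reflection in $\bar x$ preserves $B_k$,
$\Omega^2$ and the law of $[\bar x+s\mu^k]$, and changes the sign of $\Omega W$.
Comparing $P_k$ with its reflection and using lemma~\ref{lem:line},
\eqref{eq:flat} and \eqref{eq:tail}, we get
\[
2d_k\ge\sum_{y\in B_k}|\Omega W|-C\eps^{4/3}\ge\int|\Omega W|-C\eps^{4/3}.
\]
The integral, over all increasing tuples, equals $\E|f|$ with
$f=(W/\Omega)(\bar x+s\mu^k)$. This $f$ is a symmetric polynomial of degree
three in $\mu^k$, and so a polynomial of degree three in the Gaussian entries
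of $H_k$. Such polynomials satisfy $\|f\|_4\le3^{3/2}\|f\|_2$
\cite[Theorem 5.10]{Ja}. By H\"older's inequality,
$\E|f|\ge\|f\|_2/27\ge U_{k-1,k+2}/27$. Hence $d_k\ge\eps/C$ as long as $\eps$
is below a small constant. Larger $k$ are covered because $d_k$ is
nondecreasing in $k$.

(2) Let $x=\{0,\dots,m-2,\lfloor\alpha m^{3/2}\rfloor\}$. Then
$p_2/m^3\to\frac1{12}+\alpha^2$ and $p_r/m^{3r/2}\to\alpha^r$ for $r\ge3$. At
$\zeta=t/\sqrt m$, the Taylor coefficients of \eqref{eq:first} converge to those
of $e^{t^2/8-\alpha t}/(1-\alpha t)$. The method of moments gives the claim.

(3) Let $l=\lfloor\alpha\sqrt N\rfloor$. Let $x_1<\dots<x_{l-1}$ be the
particles on line $l$ and put $x_l=N$. Below this line we have $\mathcal R(x)$.
Above it we have an inverted rectangle of the same kind, whose missing cells
are at the complement of $\{x_1,\dots,x_{l-1}\}$ in $\{0,\dots,N\}$. The
Vandermonde determinant of that complement is a constant times
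$\Delta(x_1,\dots,x_{l-1})\prod_{i<l}\binom N{x_i}$. Define $q_p$ by
\[
\sum_vq_p(v)e^{\zeta(v-N/2)}=\sinh^p(\zeta/2)\cosh^{N-p}(\zeta/2).
\]
Then $q_p(v)/\binom Nv$ is a polynomial of degree $p$, a Krawtchouk polynomial,
and $\delta_N=\sum_p\binom Np q_p$. So the law of $x$ is proportional to
\[
\Delta(x)\det[q_0(x_i),\dots,q_{l-2}(x_i),\delta_N(x_i)].
\]
Here $\delta_N$ may be replaced by $q=\sum_{p\ge l-1}\binom Npq_p$, which is
orthogonal to the polynomials of degree at most $l-2$. Since
$[x_1,\dots,x_l]f=\det[1,\dots,x_i^{l-2},f(x_i)]/\Delta(x)$, Cauchy--Binet shows
that $\E[x_1,\dots,x_l]f$ is a constant times $\sum_vq(v)f(v)$. By \eqref{eq:G}
with $k=1$ and $m=l$, normalised at $\zeta=0$,
\[
\E e^{\zeta(x^1_1-N/2)}=\cosh^N(\zeta/2)\sum_{d\ge0}
\binom N{l-1+d}\binom N{l-1}^{-1}\tanh^d(\zeta/2).
\]
The ratio of binomial coefficients is at most $(N/l)^d$, and asymptotic to it
for fixed $d$. For $\zeta=t/\sqrt N$ with $|t|\le\alpha$, the right hand side
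therefore tends to $e^{t^2/8}/(1-t/2\alpha)$.
\end{proof}

\section{Lozenge tilings}\label{sec:lozenge}
Forbidding the dominoes $\{(2j,v),(2j+1,v-\frac12)\}$ turns the adjacency graph
into the honeycomb lattice, and our tilings into lozenge tilings. Sides and
particles are defined as before.

\begin{thm}
For uniform lozenge tilings, conditions (i) and (ii) of
theorem~\ref{thm:criterion} are equivalent. Moreover, take arbitrary regions
containing a trapezoid of height $m\to\infty$ and long base $n$, whose other
three sides lie on the boundary. If $x^1_1$ has mean $c$ and variance
$\sigma^2$, with $m=O(\sigma^2)$ and $n=o(m\sigma)$, then $(x^j_i-c)/\sigma$
converges to $(\mu^j_i)$ in finite dimensional distributions.
\end{thm}
\begin{proof}
Now $\tau(u,x)$ is the indicator of $x_i\le u_i<x_{i+1}$ for all $i$, and
\eqref{eq:step} holds with $Sf(t+1)-Sf(t)=f(t)$. Subtract $j/2$ from the
positions on line $j$. Then section~\ref{sec:particles} holds with the uniform
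measure in \eqref{eq:gibbs} and
\[
\kappa(\zeta)=\frac{\zeta/2}{\sinh(\zeta/2)},\qquad
s^2=\frac{p_2}{m(m+1)}-\frac{m-1}{12}.
\]
Section~\ref{sec:conc} uses only \eqref{eq:top} and planarity, so it holds both
for sides and for trapezoids, apart from the lower bound on $\sigma^2$.
Proposition~\ref{prop:clt} therefore holds under the extra assumption
$m=O(\sigma^2)$, which proves the second claim. In the proof of
theorem~\ref{thm:criterion} the move creates no forbidden domino, and we may
choose $l_N\le\sigma_N$. This proves the first.
\end{proof}

When $n$, $m$ and $\sigma^2$ have the same order, we obtain the GUE limit of
\cite{AG} without simple connectivity or convergence of the regions.

\section{Proof of lemmas}\label{sec:lemmas}

\begin{proof}[Proof of lemma \ref{lem:line}]
\emph{Taylor coefficients.} For $|\zeta|\le M/2n$, termwise integration gives
\[
\Phi_M(\zeta)=\frac{M!}{2\pi M^M}\int_{-\pi}^\pi
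e^{M(e^{i\theta}-i\theta)}\,\Theta(\zeta e^{-i\theta}/M)\,d\theta.
\]
We have $M!M^{-M}e^{M\cos\theta}\le C\sqrt Me^{-2M\theta^2/\pi^2}$ and, for
small $|\zeta|$,
\[
\log\Theta(\zeta e^{-i\theta}/M)=\frac{p_2\zeta^2}{2M^2}
+O(m|\zeta|^2|\theta|)+O(m|\zeta|^3).
\]
The first error is at most $M\theta^2/\pi^2+Cm|\zeta|^4$. Hence
$|\Phi_M(\zeta)e^{-p_2\zeta^2/2M^2}|\le Ce^{Cm|\zeta|^3}$. Further,
$\log\kappa(\zeta)=\zeta^2/12+O(|\zeta|^4)$ and $p_2/M^2+(m-k)/6=s^2+O(k)$. As
$k\le\rho^2$, there is a constant $\beta_1>0$ such that
\begin{equation}\label{eq:psi}
|\psi_j(z)|\le C\exp(C|z|^3/\rho^3),\qquad|z|\le\beta_1\sqrt m.
\end{equation}
We decrease $\beta_1$ so that the exponent is at most $|z|^2/8$ in this range.

Cauchy's estimate on $|z|=\rho$ gives $|\psi_{j,d}|\le C\rho^{-d}$. Directly from
\eqref{eq:laplace}, $\psi_{j,1}=0$ and
\[
\psi_{j,2}=\frac1{2s^2}\Big(\frac{p_2}{(M+1)(M+2)}+\frac{m-k}6-s^2\Big)=O(k/m).
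\]
Let $L=\lfloor\rho^2/100\rfloor$; we may assume $k\le\rho^2/200$. For
$j+d\le L$ we have $|U_{j,j+d}|\le C((j+d)/\rho^2)^{d/2}$, and the base is at
most $\min(1/100,(1+d)\eps^{2/3})$. Together with the values of $\psi_{j,1}$ and
$\psi_{j,2}$ this gives
\begin{equation}\label{eq:Ubound}
|U_{j,j+3}|\le C\eps,\qquad
|U_{j,j+d}|\le C\eps^{4/3}2^{-d}\quad(d\ne0,3,\ j+d\le L).
\end{equation}

\emph{Fourier inversion.} We claim that for all $y\in\Z$
\begin{equation}\label{eq:local}
\Big|G_j(y)-\frac{\gamma(\hat y)}s\sum_{l\le L}U_{jl}h_l(\hat y)\Big|
\le Ce^{-\rho^2/400}.
\end{equation}
The two terms on the left are
\[
\frac1{2\pi s}\int_{-\pi s}^{\pi s}\widehat G_j(it)e^{-it\hat y}\,dt
\qquad\text{and}\qquad
\frac1{2\pi s}\int_\R\sum_{l\le L}U_{jl}\frac{(it)^l}{\sqrt{l!}}
e^{-t^2/2-it\hat y}\,dt.
\]
We use $|t|^l/\sqrt{l!}\le\min(e^{t^2/2},2^{l/2}e^{t^2/4})$. For $|t|\le\rho/2$
the integrands differ by at most
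$\sum_{d>L-j}|\psi_{j,d}||t|^d\le C2^{-\rho^2/200}$. The range $|t|\ge\rho/2$
contributes at most $C2^{L/2}e^{-\rho^2/16}$ to the second integral, by
\eqref{eq:Ubound}. The range $\rho/2\le|t|\le\beta_1\sqrt m$ contributes at most
$C2^{k/2}e^{-\rho^2/32}$ to the first, by \eqref{eq:psi}.

In the remaining range put $\theta=t/s$, so that $1/C\le|\theta|\le\pi$. A
divided difference at integer nodes is a convex combination of divided
differences of the same order at consecutive integers. Indeed, if $u$ is an
unused integer between the extreme nodes, it is a convex combination of the two
obtained by replacing an extreme node by $u$, and we can iterate. So a divided
difference of order $p$ of $v\mapsto e^{i\theta v}$ has modulus at most
$|2\sin(\theta/2)|^p/p!$. One of order $q$ of $(v-\bar x)^r$, with nodes in $I$,
has modulus at most $\binom rqn^{r-q}$. Apply Leibniz' rule to \eqref{eq:G},
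where $q\le r=k-1-j$ and $p=m-1-q\ge M$. This gives
\[
|\widehat G_j(it)|\le(2s(n+1))^k|\cos(\theta/2)|^{m-k}\le Ce^{-m/C},
\]
since $k\le m^{1/3}$. Thus \eqref{eq:local} holds.

\emph{The determinant.} All norms are now in $\ell^2(B)$ or $\ell^2(B_k)$. Let
$u_j(y)=G_j(y)\sqrt{s/\gamma(\hat y)}$, so that $P_k=\Omega\det[u_j(y_i)]$. By
\eqref{eq:local} and the choice of $B$,
\[
\Big\|u_j-\sum_{l\le L}U_{jl}\varphi_l\Big\|\le Ce^{-\rho^2/1000}\le C\eps^2/k.
\]
By \eqref{eq:flat1}, $\|\varphi_l\|\le2$ for $l\le L$ and
$\prod_{l<k}\max(1,\|\varphi_l\|)\le C$. Put
$t_j=u_j-\sum_{l<k}U_{jl}\varphi_l$. Let $t_j^*=U_{j,j+3}\varphi_{j+3}$ for
$j\ge k-3$ and $t_j^*=0$ otherwise. At most $d$ indices $j<k$ have $j+d\ge k$,
so \eqref{eq:Ubound} gives
\[
\sum_j\|t_j^*\|\le C\eps,\qquad\sum_j\|t_j-t_j^*\|\le C\eps^{4/3}.
\]
The matrix $U_0=[U_{jl}]_{j,l<k}$ has determinant one. The absolute column sums
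of $U_0-\mathrm{Id}$, and hence of $U_0^{-1}-\mathrm{Id}$, are $O(\eps)$.
Multiplying by $U_0^{-1}$ replaces $u_j$ by $\varphi_j+r_j$ without changing the
determinant, where $r=U_0^{-1}t$ and $\sum_j\|r_j-t_j^*\|\le C\eps^{4/3}$.

Expand multilinearly and use Hadamard's inequality. The terms containing at
least two $r_j$ have total norm $O(\eps^2)$, and those containing one sum to
$W+O(\eps^{4/3})$. Hence $\|\det[u_j(y_i)]-\Omega-W\|\le C\eps^{4/3}$. Since
$\|\Omega\|\le C$, the Cauchy--Schwarz inequality proves the lemma.
\end{proof}

\begin{proof}[Proof of lemma \ref{lem:gue}]
Let $\lambda=\mu^j$ and $R_i=\sum_{l\ne i}(\lambda_i-\lambda_l)^{-2}$. The mixed
terms in $\sum T_i^2$ cancel in triples, so $\sum T_i^2=\sum R_i$. Integration
by parts against the density of $\lambda$ gives
$\E\sum_i(-R_i+2T_i^2-\lambda_iT_i)=0$, and $\sum\lambda_iT_i=j(j-1)/2$. Hence
\[
\E\sum_iT_i^2=\E\sum_iR_i=j(j-1)/2.
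\]
By Markov's inequality, $\lambda$ has a gap of size at most $2\delta$ with
probability at most $j^2\delta^2$.

Condition on a $\lambda$ without such a gap. By the Schur complement formula
and unitary invariance, $\mu^{j+1}$ and $\mu^{j-1}$ are distributed as the zeros
of
\[
\sum_l\frac{\omega_l}{z-\lambda_l}-z+g\qquad\text{and}\qquad
\sum_l\frac{\omega'_l}{z-\lambda_l},
\]
where the $\omega_l$, $\omega_l'$ are exponential of mean one, $g$ is standard
Gaussian, and all are independent. Both functions decrease between their
poles. If the first has a zero between $\lambda_i$ and $z=\lambda_i\pm\delta$,
then
\begin{equation}\label{eq:small}
\omega_i\le\delta\,\Big|\sum_{l\ne i}\frac{\omega_l}{z-\lambda_l}-z+g\Big|.
\end{equation}
The gap condition gives $|z-\lambda_l|\ge|\lambda_i-\lambda_l|/2$ and
$R_i\le\delta^{-2}$. So the sum in \eqref{eq:small} has variance at most $4R_i$,
and its mean is within $2\delta R_i\le2\sqrt{R_i}$ of $T_i$. Therefore
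\eqref{eq:small} has probability at most
\[
\delta\,(|T_i|+4\sqrt{R_i}+|\lambda_i|+2).
\]
The same bound holds, independently, for $\mu^{j-1}$. The probability that some
$\lambda_i$ is within $\delta$ of both neighbouring rows is thus at most
$C\delta^2\sum_i(T_i^2+R_i+\lambda_i^2+1)$. Since $\E\sum\lambda_i^2=j^2$, this
has mean at most $Cj^2\delta^2$. Summing over $j\le k$ proves the lemma.
\end{proof}

\begin{thebibliography}{EKLP92}
\bibitem[AD78]{AD} R.~Ahlswede and D.~E. Daykin. An inequality for the weights
of two families of sets, their unions and intersections. \emph{Z. Wahrsch.
Verw. Gebiete} 43, 1978.
\bibitem[AG22]{AG} A.~Aggarwal and V.~Gorin. Gaussian unitary ensemble in random
lozenge tilings. \emph{Probab. Theory Related Fields} 184, 2022.
arXiv:2106.07589.
\bibitem[Bar01]{Ba} Yu.~Baryshnikov. GUEs and queues. \emph{Probab. Theory
Related Fields} 119, 2001.
\bibitem[BB26]{BB} T.~Berggren and N.~Bradinoff. Marked GUE-corners process in
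doubly periodic dimer models. arXiv:2603.27906.
\bibitem[BK16]{BK} A.~Bufetov and A.~Knizel. Asymptotics of random domino
tilings of rectangular Aztec diamonds. arXiv:1604.01491.
\bibitem[BL17]{BL} C.~Boutillier and Z.~Li. Limit shape and height fluctuations
of random perfect matchings on square-hexagon lattices. arXiv:1709.09801.
\bibitem[BO12]{BO} A.~Borodin and G.~Olshanski. The boundary of the
Gelfand--Tsetlin graph: a new approach. \emph{Adv. Math.} 230, 2012.
\bibitem[CKP01]{CKP} H.~Cohn, R.~Kenyon and J.~Propp. A variational principle
for domino tilings. \emph{J. Amer. Math. Soc.} 14, 2001.
\bibitem[EKLP92]{EKLP} N.~Elkies, G.~Kuperberg, M.~Larsen and J.~Propp.
Alternating-sign matrices and domino tilings I, II. \emph{J. Algebraic Combin.}
1, 1992.
\bibitem[Gor14]{Go} V.~Gorin. From alternating sign matrices to the Gaussian
unitary ensemble. \emph{Comm. Math. Phys.} 332, 2014. arXiv:1306.6347.
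\bibitem[GP15]{GP} V.~Gorin and G.~Panova. Asymptotics of symmetric polynomials
with applications to statistical mechanics and representation theory.
\emph{Ann. Probab.} 43, 2015.
\bibitem[Hua26]{Hu} J.~Huang. Height fluctuation for lozenge tilings of
polygons. arXiv:2609.04789.
\bibitem[Jan97]{Ja} S.~Janson. \emph{Gaussian Hilbert Spaces}. Cambridge
University Press, 1997.
\bibitem[JN06]{JN} K.~Johansson and E.~Nordenstam. Eigenvalues of GUE minors.
\emph{Electron. J. Probab.} 11, 2006. Corrected version: arXiv:math/0606760.
\bibitem[Lam15]{La} T.~Lam. Dimers, webs, and positroids. \emph{J. London Math.
Soc.} 92, 2015.
\bibitem[Nov15]{No} J.~Novak. Lozenge tilings and Hurwitz numbers. \emph{J.
Stat. Phys.} 161, 2015.
\bibitem[OR06]{OR} A.~Okounkov and N.~Reshetikhin. The birth of a random matrix.
\emph{Mosc. Math. J.} 6, 2006.
\bibitem[RR25]{RR} N.~Robert and P.~Ruelle. GUE-corners process in two-periodic
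Aztec diamonds. arXiv:2509.14071.
\bibitem[Ska04]{Sk} M.~Skandera. Inequalities in products of minors of totally
nonnegative matrices. \emph{J. Algebraic Combin.} 20, 2004.
\end{thebibliography}

\end{document}
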